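# Easton's theorem for Shelah cardinals: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume GCH. For an arbitrary Easton function $F$ and an arbitrary class $K$, we determine exactly when some cofinality-preserving extension with the approximation and cover properties has continuum function $F$ and has $K$ as its class of Shelah cardinals. This replaces the local definability hypothesis in Golshani's Easton theorem by a necessary and sufficient condition. It also answers Golshani's question whether every Shelah cardinal can be made the unique one. We show that the restriction on extensions cannot be dropped from the necessity direction.

## 1. Introduction

A cardinal $\kappa$ is *Shelah* if for every $f:\kappa\to\kappa$ there is an elementary $j:V\to M$ with critical point $\kappa$, ${}^\kappa M\subseteq M$ and $V_{j(f)(\kappa)}\subseteq M$.

An *Easton function* is a nondecreasing class function $F$ from the infinite regular cardinals to the cardinals with $\operatorname{cf}F(\gamma)>\gamma$. A model *realizes* $F$ if $2^\gamma=F(\gamma)$ there for all regular $\gamma$. A cardinal $\kappa$ is *closed under* $F$ if $F(\gamma)<\kappa$ for all regular $\gamma<\kappa$. Classes are definable with parameters, and extensions of $V$ satisfy ZFC with a predicate for $V$.

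### Previous results

Assume GCH. Easton [4] realized every Easton function in a cofinality-preserving extension.

Call $F$ *locally definable* if there are a true sentence $\psi$ and a formula $\varphi$ such that, whenever $H(\gamma)\models\psi$, the cardinal $\gamma$ is closed under $F$ and $\varphi$ defines $F\restriction\gamma$ over $H(\gamma)$. Such functions can be realized while preserving supercompact cardinals (Menas [9]) or strong cardinals (Friedman and Honzik [5]).

Cody [1] showed that to preserve a Woodin cardinal it suffices that it be closed under $F$. He asked which Easton functions can be realized while preserving a Shelah cardinal. Honzik raised the problem independently (see [6]). The best answer I know of is the following.

**Theorem** (Golshani [6, Theorem 4.2]). *Assume GCH. If $F$ is locally definable via $\psi,\varphi$, and $\kappa$ is Shelah with $H(\kappa)\models\psi$, then $F$ is realized in a cofinality-preserving extension in which $\kappa$ is Shelah.*

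Golshani also proved that the canonical GCH forcing preserves Shelah cardinals [6, Theorem 3.2]. He asked whether every Shelah cardinal is the unique Shelah cardinal of some generic extension [6, Question 5.8]. Daghighi and Pourmahdian [3] later proved preservation and indestructibility results for small forcing and for ${\le}\kappa$-directed closed forcing.

### New results

For a class $A$, call $\kappa$ **$A$-Shelah** if for each $f$ the embedding above can be chosen so that also
$$j(A\cap V_\kappa)\cap V_{j(f)(\kappa)}=A\cap V_{j(f)(\kappa)}.$$
For a finite tuple of classes, one embedding must work for all entries. Functions are identified with their graphs.

Following Hamkins [7], an extension $W\supseteq V$ has the *$\nu$-approximation property* if a set $X\subseteq V$ in $W$ belongs to $V$ whenever $X\cap a\in V$ for all $a\in V$ of size ${<}\nu$ in $V$. It has the *$\nu$-cover property* if every $X\subseteq V$ of size ${<}\nu$ in $W$ is contained in a set of size ${<}\nu$ in $V$. Call $W$ **mild below $\kappa$** if it has both properties for some regular $\nu<\kappa$.

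**Theorem A.** *Assume GCH. For any Easton function $F$ and any class $K$ of cardinals, the following are equivalent.*

1. *Every $\kappa\in K$ is closed under $F$ and is $(F,K\setminus\{\kappa\})$-Shelah.*
2. *Some cofinality-preserving extension, mild below every member of $K$, realizes $F$ and has exactly $K$ as its class of Shelah cardinals.*

*When (1) holds, the extension can be obtained by an Easton-support class iteration.*

**Corollary B.** *Assume GCH. For an Easton function $F$ and a cardinal $\kappa$, the following are equivalent.*

1. *$\kappa$ is closed under $F$ and is $F$-Shelah.*
2. *$F$ is realized in a cofinality-preserving extension, mild below $\kappa$, in which $\kappa$ is Shelah.*
3. *$F$ is realized in such an extension in which $\kappa$ is the only Shelah cardinal.*

*Moreover, a single forcing gives (2) simultaneously for all $\kappa$ satisfying (1).*

Golshani's theorem is a special case of (1)⇒(2), as shown in §6. His question has a positive answer, with no assumption on cardinal arithmetic.

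**Corollary C.** *Every Shelah cardinal is the unique Shelah cardinal of some class-generic extension.*

One might expect Cody's theorem to hold for a Shelah cardinal $\kappa$ if the continuum function is prescribed only below $\kappa$. For mild extensions this is false, and we locate the level of definability at which it fails. An *Easton function on $\kappa$* is defined on the regular cardinals below $\kappa$ and has values below $\kappa$. Call it *attainable* if it is realized below $\kappa$ in a cofinality-preserving extension, mild below $\kappa$, in which $\kappa$ is Shelah.

**Theorem D.** *Assume GCH and let $\kappa$ be Shelah.*

- *(a) Every Easton function on $\kappa$ that is $\Sigma_2$-definable over $V_\kappa$ with parameters is attainable.*
- *(b) Suppose the Shelah cardinals are nonstationary in $\kappa$, as happens for the least Shelah cardinal. Then some Easton function $F_0$ on $\kappa$ is not attainable, although it is $\Delta_3$-definable over $V_\kappa$ and always has $F_0(\gamma)\in\{\gamma^+,\gamma^{++}\}$.*
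- *(c) If $\kappa$ is superstrong, every Easton function on $\kappa$ is attainable.*

The necessity statements above concern mild extensions only. Proposition 8.1 shows that the necessity in Corollary B can fail for other extensions.

### Sources of the methods

Iterating Easton products between closure points goes back to Menas [9]. Step 2 of §5 uses an idea from [5, Lemma 3.9], and Step 4 adapts Woodin's surgery argument [2, §25]. The poset $\mathbb T_\alpha$ is a measure-free version of the ultrapower of Cohen forcing used by Woodin; compare [8]. The ordinal $\theta_A(\kappa)$ relativizes Suzuki's witnessing number [10]. Standard facts about iterations and lifting embeddings are in [2].

## 2. Witnesses

We first give a set-sized form of the definition. For inaccessible $\kappa$, let $\Phi_\kappa$ be the set of $f:\kappa\to\kappa$ such that each $f(\alpha)$ is a limit ordinal above $\alpha$.

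For $f\in\Phi_\kappa$, an **$(A,f)$-witness** is an elementary $e:H(\kappa^+)\to N$ with critical point $\kappa$, where $N$ is a transitive set, such that for $\beta=e(f)(\kappa)$,
$$V_\beta\subseteq N\qquad\text{and}\qquad e(A\cap V_\kappa)\cap V_\beta=A\cap V_\beta .$$
We call $\beta$ its *length*. Three facts will be used repeatedly.

- If $f\le g$ pointwise, then an $(A,g)$-witness is an $(A,f)$-witness.
- Changing a class of ordinals on a finite subset of $\kappa$ does not change its witnesses at $\kappa$.
- If $F$ is the actual continuum function on the regular cardinals, every witness is a witness for $F$. Indeed, for $\gamma,\xi<\beta$, the statement "$\gamma$ is regular and $2^\gamma=\xi$" is decided in $V_\beta$.

**Lemma 2.1.** *Let $e$ be an $(A,f)$-witness of length $\beta$. There is a definable elementary $j:V\to M$, with $M$ transitive and*
$$M=\{j(u)(a): u\text{ a function on }V_\kappa,\ a\in V_\beta\},$$
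*such that $j\restriction H(\kappa^+)$ is an $(A,f)$-witness of length $\beta$ whose target has size $|V_\beta|$. If $\operatorname{cf}\beta>\kappa$, then ${}^\kappa M\subseteq M$.*

*Proof.* Take the ultrapower by the extender $E_a=\{Y\subseteq V_\kappa:a\in e(Y)\}$, for $a\in V_\beta$. The map $k:[a,u]\mapsto e(u)(a)$ embeds the ultrapower of $H(\kappa^+)$ elementarily into $N$, so that ultrapower is well-founded. The ultrapower of $V$ is then well-founded too, because the values of countably many ordinal-valued functions on $V_\kappa$ form a set of order type below $\kappa^+$.

The range of $k$ contains $V_\beta\cup\{\beta\}$, so $k$ fixes this set pointwise. Hence $j\restriction H(\kappa^+)$ is a witness of length $\beta$. Its target has size $2^\kappa\cdot|V_\beta|=|V_\beta|$.

If $\operatorname{cf}\beta>\kappa$, then $M$ computes $\langle j(u_i)(a_i):i<\kappa\rangle$ from $j(\langle u_i:i<\kappa\rangle)$ and $\langle a_i:i<\kappa\rangle\in V_\beta$. ∎

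Suppose every $f\in\Phi_\kappa$ has an $(A,f)$-witness. Let $b_A(f)$ be the least length of one, and put
$$\theta_A(\kappa)=\sup\{b_A(f):f\in\Phi_\kappa\}.$$
The function $b_A$ is monotone, and $b_A(f)<b_A(f+\omega)$, where $(f+\omega)(\alpha)=f(\alpha)+\omega$. So $b_A(f)<\theta_A(\kappa)$ for every $f$.

**Lemma 2.2.** *In this situation, let $h\in\Phi_\kappa$ take inaccessible values. Then there is $j$ as in Lemma 2.1 for $(A,h)$ such that $\delta=j(h)(\kappa)$ is inaccessible and below $\theta_A(\kappa)$. In particular, ${}^\kappa M\subseteq M$ and $j(\kappa)<\delta^+$.*

*Proof.* Take a shortest $(A,h+\omega)$-witness, of length $\delta+\omega$. The ordinal $\delta$ is inaccessible in its target, and hence in $V$. Regard it as an $(A,h)$-witness and apply Lemma 2.1. ∎

Here $\kappa$ is measurable, so every $f$ is dominated by such an $h$. Thus $\kappa$ is $A$-Shelah if and only if every $f\in\Phi_\kappa$ has an $(A,f)$-witness.

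Let $S_A$ be the class of $A$-Shelah cardinals. We omit $A$ from the notation when $A=\emptyset$. Write $(V_\rho,A)$ for $(V_\rho,\in,A\cap V_\rho)$.

Suppose $\rho=\beth_\rho$. Being a witness is absolute to $(V_\rho,A)$. By Lemma 2.1, a witness of length below $\rho$ can be replaced by one in $V_\rho$. Hence
$$S_A^\rho:=\{\lambda\in S_A:\theta_A(\lambda)\le\rho\}$$
is exactly the set of cardinals that $(V_\rho,A)$ believes to be $A$-Shelah.

Call $h\in\Phi_\kappa$ *$A$-correct* if $(V_{h(\alpha)},A)\prec(V_\kappa,A)$ for all $\alpha$. Every function from $\kappa$ to $\kappa$ is dominated by an $A$-correct one. If $h$ is $A$-correct and $e$ is an $(A,h)$-witness of length $\beta$, then elementarity gives
$$(V_\kappa,A)\prec(V_\beta,A)\prec e\big((V_\kappa,A)\big),\qquad\text{and so}\qquad e(S_A^\kappa)\cap\beta=S_A^\beta. \tag{$*$}$$

We use two results of Hamkins [7], his Main Theorem and his lemma on closure points.

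**(H1)** Suppose $V\subseteq W$ has the $\nu$-approximation and $\nu$-cover properties, with $\nu$ regular. Let $j:W\to\bar M$ be definable in $W$, with critical point above $\nu$ and ${}^\nu\bar M\subseteq\bar M$. Put $M=\bigcup j[V]$. Then $j\restriction V:V\to M$ is elementary, $M=\bar M\cap V$, and $j\restriction x\in V$ for every $x\in V$.

**(H2)** If $\mathbb P$ is nontrivial, $|\mathbb P|\le\gamma$, and $\dot{\mathbb Q}$ is forced to be ${\le}\gamma$-strategically closed, then extensions by $\mathbb P*\dot{\mathbb Q}$ have the $\gamma^+$-approximation and $\gamma^+$-cover properties.

**Lemma 2.3.** *Let $W$ be mild below $\kappa$ and let $A$ be a class of $V$. If $\kappa$ is $A$-Shelah in $W$, then it is $A$-Shelah in $V$.*

*Proof.* Given $f\in\Phi_\kappa^V$, take in $W$ an embedding $j:W\to\bar M$ for $(A,f)$ with ${}^\kappa\bar M\subseteq\bar M$. Let $\beta=j(f)(\kappa)$. By (H1), $e=j\restriction H(\kappa^+)^V$ and its target belong to $V$. Also $V_\beta\subseteq\bar M\cap V=M$, so $V_\beta\subseteq j(V_\kappa)$. The agreement on $A$ is inherited from $j$. Thus $e$ is an $(A,f)$-witness in $V$. ∎

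## 3. Shortest witnesses

The intervals $[\lambda,\theta_A(\lambda))$ turn out to be nested or disjoint. As a result, a shortest witness computes the class $S_A$ correctly everywhere below its length, except at its own critical point.

**Lemma 3.1.** *Let $\lambda<\mu$ belong to $S_A$.*

- *(a) If $f\in\Phi_\lambda$ and $b_A(f)\ge\mu$, then $b_A(f)\ge\theta_A(\mu)$.*
- *(b) If $\mu<\theta_A(\lambda)$, then $\theta_A(\mu)<\theta_A(\lambda)$.*

*Consequently, $(S_A\cap\rho)\setminus S_A^\rho$ is finite whenever $\rho=\beth_\rho$.*

*Proof.* (a) Suppose $b_A(f)<\theta_A(\mu)$. Choose an $A$-correct $g\in\Phi_\mu$ with $\beta=b_A(g)>b_A(f)$. Then $V_\beta$ contains an $(A,f)$-witness. By $(*)$ we have $(V_\mu,A)\prec(V_\beta,A)$, so $V_\mu$ contains one too. Hence $b_A(f)<\mu$.

(b) Choose $f\in\Phi_\lambda$ with $b_A(f)\ge\mu$. By (a), $\theta_A(\mu)\le b_A(f)<\theta_A(\lambda)$.

By (b), $\theta_A$ is strictly decreasing on $(S_A\cap\rho)\setminus S_A^\rho$, so this set is finite. ∎

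**Lemma 3.2.** *If $\kappa\in S_A$, then every $f\in\Phi_\kappa$ has an $\big((A,S_A\setminus\{\kappa\}),f\big)$-witness of length below $\theta_A(\kappa)$.*

*Proof.* Take an $A$-correct $h\ge f$ and an $(A,h)$-witness $e$ of length $\beta=b_A(h)<\theta_A(\kappa)$. We check that $e(S_A\cap\kappa)$ and $S_A\setminus\{\kappa\}$ agree below $\beta$.

They agree below $\kappa$, the critical point. The sets $S_A\cap\kappa$ and $S_A^\kappa$ differ by a finite set, so by $(*)$, $e(S_A\cap\kappa)$ agrees with $S_A^\beta$ on $[\kappa,\beta)$. Now $\kappa\notin S_A^\beta$, because $\theta_A(\kappa)>\beta$. On the other hand, every $\mu\in S_A\cap(\kappa,\beta)$ has $\theta_A(\mu)\le b_A(h)=\beta$ by Lemma 3.1(a), and so belongs to $S_A^\beta$. ∎

## 4. The forcing

Assume GCH. Fix an Easton function $F$ and a class $B$ of Mahlo cardinals. We define a forcing $\mathbb P=\mathbb P(F,B)$ that realizes $F$ and leaves no member of $B$ weakly compact.

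Let $C$ be the closed unbounded class of limit cardinals closed under $F$, including $\omega$. For $\alpha\in C$, let $\alpha^*$ be the next member of $C$; it has cofinality $\omega$. Let $\operatorname{Add}(\gamma,\chi)$ consist of the partial functions from $\chi$ to $2$ of size ${<}\gamma$.

The iteration $\mathbb P$ takes direct limits at inaccessible cardinals and inverse limits elsewhere. It is trivial at stages outside $C$. At $\alpha\in C$ it uses the product $\mathbb Q_\alpha$ of the following posets, all computed in $V[G_\alpha]$.

1. The Easton product of $\operatorname{Add}(\gamma,F(\gamma))$ over the regular $\gamma\in[\alpha,\alpha^*)$.
2. If $\alpha$ is inaccessible, the reduced power $\mathbb T_\alpha$. Its conditions are the functions $s:\alpha\to\operatorname{Add}(\alpha,F(\alpha))$, and $s\le t$ means that $s(\xi)\supseteq t(\xi)$ for all sufficiently large $\xi<\alpha$.
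3. If $\alpha\in B$, the usual forcing $\operatorname{NR}(\alpha)$ that adds a nonreflecting stationary subset of $\alpha\cap\operatorname{cof}(\omega)$ by initial segments. It has size $\alpha$ and is $\alpha$-strategically closed [2, §6].

The poset $\mathbb T_\alpha$ is ${\le}\alpha$-closed. To see this, let $\langle s_i:i<\tau\rangle$ be decreasing, with $\tau\le\alpha$. Choose strictly increasing $\xi_i<\alpha$ such that $\langle s_k(\xi):k\le i\rangle$ is a chain for all $\xi\ge\xi_i$. Then $s(\xi)=\bigcup\{s_i(\xi):\xi_i\le\xi\}$ defines a lower bound.

For regular $\gamma\in[\alpha,\alpha^*)$, write $\mathbb Q_\alpha=\mathbb Q_\alpha^{\le\gamma}\times\mathbb Q_\alpha^{>\gamma}$. The first factor contains the Cohen coordinates up to $\gamma$, the factor $\operatorname{NR}(\alpha)$ if present, and the factor $\mathbb T_\alpha$ if present and $\gamma>\alpha$. The second factor contains everything else and is ${\le}\gamma$-closed.

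With the usual choice of small names, $|\mathbb P_\alpha|\le\alpha^+$ for $\alpha\in C$, and $\mathbb P_\alpha\subseteq V_\alpha$ for inaccessible $\alpha\in C$. Let $G$ be $\mathbb P$-generic.

**Lemma 4.1.**

- *(a) For $\eta\in C$, the forcing $\mathbb P_\eta$ preserves cofinalities, keeps $\eta$ a strong limit, and preserves GCH at all cardinals $\ge\eta$.*
- *(b) For $\alpha\in C$ and regular $\gamma\in[\alpha,\alpha^*)$, every $\gamma$-sequence of ordinals in $V[G]$ lies in the extension by $\mathbb P_\alpha*\dot{\mathbb Q}_\alpha^{\le\gamma}$, and this forcing is $\gamma^+$-c.c.*
- *(c) $V[G]$ is a cofinality-preserving extension that realizes $F$. It satisfies $2^\eta=\eta^+$ for singular $\eta\in C$.*

*Proof.* We prove (a) by induction on $\eta$, together with (b) for $V[G_\eta]$ and $\alpha<\eta$. Fix such $\alpha$ and $\gamma$. By induction, $V[G_\alpha]$ satisfies $\gamma^{<\gamma}=\gamma$ and $F(\gamma)^\gamma=F(\gamma)$.

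Apart from the factor $\operatorname{NR}(\alpha)$, which has size at most $\gamma$, conditions of $\mathbb Q_\alpha^{\le\gamma}$ can be viewed as partial functions into $2$ of size ${<}\gamma$. Two of these are compatible if they agree on their common domain. By the $\Delta$-system lemma, $\mathbb Q_\alpha^{\le\gamma}$ is $\gamma^+$-c.c. It has size $F(\gamma)$, and $|\mathbb P_\alpha|\le\gamma$.

The iterands from stage $\alpha^*$ on are ${\le}\alpha^*$-strategically closed. The size of $\mathbb P_{\alpha^*}$ is below the next inaccessible, so the factor lemma applies, and the tail from $\alpha^*$ is ${\le}\alpha^*$-strategically closed. Easton's lemma now gives (b) for $V[G_\eta]$. Counting names gives $2^\gamma=F(\gamma)$ there.

For regular $\gamma\ge\eta$, the forcing $\mathbb P_\eta$ is itself $\gamma^+$-c.c. So for every regular $\gamma$, all $\gamma$-sequences of ordinals in $V[G_\eta]$ lie in a $\gamma^+$-c.c. extension of $V$. Hence cofinalities are preserved. The cardinal $\eta$ stays a strong limit because it is closed under $F$.

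Counting names gives GCH at all cardinals $\ge\eta$, except at $\eta$ itself when $\eta$ is singular. In that case all $\operatorname{cf}(\eta)$-sequences of ordinals are added by a forcing of size ${<}\eta$, so $2^\eta=\eta^{\operatorname{cf}\eta}=\eta^+$. This completes the induction.

The tails are increasingly strategically closed, so $\mathbb P$ preserves ZFC, and the same arguments give (b) and (c) for $V[G]$. ∎

**Lemma 4.2.** *The extension $V[G]$ is mild below every inaccessible member of $C$, and hence so is each $V[G_\eta]$. No member of $B$ is weakly compact in $V[G]$.*

*Proof.* Let $\nu=(\omega^*)^{++}$. The $\nu$-cover property follows from Lemma 4.1(b).

For approximation, write $V[G_{\omega^*}]=V'[c]$, where $c$ is one Cohen real and $V'$ is an extension of $V$ by a nontrivial forcing of size at most $(\omega^*)^+$. By (H2), $V\subseteq V'$ has the $\nu$-approximation property. By (H2) applied to initial segments of the iteration, $V'\subseteq V[G]$ has the $\omega_1$-approximation property.

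Let $X\subseteq V$ be a set in $V[G]$ with $X\cap b\in V$ for all $b\in V$ of size ${<}\nu$. For countable $a\in V'$, cover $a\cap V$ by such a $b$. Then $X\cap a=(X\cap b)\cap a\in V'$. So $X\in V'$, and then $X\in V$.

Now let $\alpha\in B$. If $\alpha\notin C$, then $\alpha$ is not a strong limit in $V[G]$. If $\alpha\in C$, then $\operatorname{NR}(\alpha)$ adds a nonreflecting stationary set. The forcing $\operatorname{Add}(\alpha,F(\alpha))$ is still ${<}\alpha$-closed afterwards, so it keeps this set stationary. By Lemma 4.1(b), no further subsets of $\alpha$ are added. ∎

## 5. The lifting theorem

**Theorem 5.1.** *Assume GCH. Let $A$ be any class, and let $\kappa\in C\setminus B$ be $(F,B,A)$-Shelah. Let $W$ be either $V[G]$, or $V[G_\eta]$ for some $\eta\in C$ with $\eta\ge\theta_{(F,B,A)}(\kappa)$. Then $\kappa$ is $A$-Shelah in $W$.*

*Proof.* Put $V_1=V[G_\kappa]$, $\chi=F(\kappa)$ and $\mathbb A=\operatorname{Add}(\kappa,\chi)^{V_1}$. Let $g:\chi\to2$ be the generic function for $\mathbb A$. Since $\kappa\notin B$, Lemma 4.1(b) shows that all $\kappa$-sequences of ordinals in $W$ lie in $V_1[g]$.

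Fix $f\in\Phi_\kappa^W$, and an $\mathbb A$-name $\dot f\in V_1$ for it that is forced to be a function from $\kappa$ to $\kappa$. The function $f$ need not be dominated by a function in $V$. We will instead choose the lifted embedding so that $j(f)(\kappa)$ is small.

**Step 1: choosing the embedding.** Work in $V_1$. For each $\alpha<\kappa$, fix a maximal antichain deciding $\dot f(\alpha)$. By the $\kappa^+$-c.c., some $X=\{x_\xi:\xi<\kappa\}\subseteq\chi$ contains the domains of all their members. Let $X_\alpha=\{x_\xi:\xi<\alpha\}$. For each $p:X_\alpha\to2$, choose a condition $q(\alpha,p)\supseteq p$ that decides $\dot f(\alpha)$ and has domain contained in $X$.

For each $\alpha$ there are fewer than $\kappa$ such $p$. Also $\mathbb P_\kappa$ is $\kappa$-c.c., since $\kappa$ is Mahlo. So there is $h_0:\kappa\to\kappa$ in $V$ such that
$$q(\alpha,p)\Vdash\dot f(\alpha)<h_0(\alpha)\qquad\text{for all }\alpha<\kappa\text{ and }p:X_\alpha\to 2\text{ in }V_1. \tag{1}$$

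In $V$, let $h(\alpha)$ be the least inaccessible member of $C$ above $\alpha$ and $h_0(\alpha)$. Since $C\cap h(\alpha)$ is club in $h(\alpha)$, minimality shows that $h(\alpha)$ is not Mahlo. So $h(\alpha)\notin B$.

Apply Lemma 2.2 to $(F,B,A)$ and $h$, obtaining $j:V\to M$ and an inaccessible $\delta=j(h)(\kappa)$. We have $V_\delta\subseteq M$, and $j(F),j(B)$ agree with $F,B$ on $V_\delta$. Hence $\delta\in C$, and the first $\delta$ stages of $j(\mathbb P_\kappa)$ form $\mathbb P_\delta$. Moreover $\delta\notin j(B)$. Since $\delta<\theta_{(F,B,A)}(\kappa)$, the model $W$ contains $G_{\delta+1}$.

By Lemma 4.1(b), bounded subsets of $\delta$ in $W$ have names in $V_\delta$. As $\delta$ is inaccessible in $W$, this gives
$$(V_\delta)^W\subseteq M[G_\delta]. \tag{2}$$
The forcing $\mathbb P_\kappa*\dot{\mathbb A}$ is $\kappa^+$-c.c. and belongs to $M$, and ${}^\kappa M\subseteq M$ in $V$. So $M$ contains all nice names for $\kappa$-sequences of ordinals. Therefore
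$$\text{every ZFC model between }M[G_\delta]\text{ and }W\text{ is closed under }\kappa\text{-sequences in }W. \tag{3}$$

**Step 2: lifting through $\mathbb P_\kappa$.**

*Claim.* Let $M'=M[G']$, where $G'\in W$ is generic for an initial segment of $j(\mathbb P_\kappa)$ and extends $G_\delta$. Suppose that in $M'$ the poset $\mathbb R$ is ${\le}\delta$-strategically closed and has size at most $j(\kappa)$. Then $W$ contains an $M'$-generic filter on $\mathbb R$.

To prove this, assume that the underlying set of $\mathbb R$ is contained in $j(\kappa)$. Each subset of $\mathbb R$ in $M'$ then has a name in $j(V_{\kappa+1})$. Such a name has the form $j(u)(a)$, with $u:V_\kappa\to V_{\kappa+1}$ in $V$ and $a\in V_\delta$. By GCH there are only $\kappa^+$ such functions $u$.

For each $u$, let $D_u$ be the intersection of those sets $j(u)(a)^{G'}$, for $a\in V_\delta$, that are dense open in $\mathbb R$. This is an intersection of at most $\delta$ sets, computed in $M'$, so $D_u\in M'$ is dense. In $W$, follow a winning strategy belonging to $M'$ to build a descending $\kappa^+$-sequence that meets every $D_u$. Each partial play lies in $M'$ by (3), so the construction continues at limits. The sequence generates the required filter, proving the Claim.

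In $M[G_\delta]$, stage $\delta$ of $j(\mathbb P_\kappa)$ has the form $\mathbb L\times\mathbb U$, where $\mathbb U$ is ${\le}\delta$-closed and
$$\mathbb L=\operatorname{Add}(\delta,\mu)^{M[G_\delta]},\qquad \mu=j(F)(\delta)<j(\kappa)<\delta^+\le F(\delta).$$
Let $c:F(\delta)\to2$ be the function that $G$ adds for $\operatorname{Add}(\delta,F(\delta))^{V[G_\delta]}$. We show that $c\restriction\mu$ is $\mathbb L$-generic over $M[G_\delta]$.

Let $D\in M[G_\delta]$ be a maximal antichain of $\mathbb L$. By the $\delta^+$-c.c. in $M[G_\delta]$, the domains of its members lie in a set $Z\subseteq\mu$ that has size $\delta$ in $M[G_\delta]$. Using a bijection between $Z$ and $\delta$, together with (2), we see that $M[G_\delta]$ and $V[G_\delta]$ have the same conditions with domain contained in $Z$. So $D$ is also a maximal antichain of $\operatorname{Add}(\delta,F(\delta))^{V[G_\delta]}$, and $c$ extends a member of $D$.

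The Claim gives an $M[G_\delta]$-generic filter on $\mathbb U$. It adds no $\delta$-sequences, so $\mathbb L$ is still the $\delta^+$-c.c. poset $\operatorname{Add}(\delta,\mu)$ afterwards and has no new maximal antichains. Hence the two filters are mutually generic.

A second application of the Claim gives a generic filter for the rest of $j(\mathbb P_\kappa)$. Conditions in $\mathbb P_\kappa$ have bounded support, so in $W$ the embedding lifts to
$$j:V_1\to M_1=M[j(G_\kappa)].$$
Every member of $M_1$ has the form $j(u)(a)$, where $u\in V_1$ is a function on $V_\kappa$ and $a\in V_\delta$. Here and below, $V_\kappa$ and $V_\delta$ are the ranks of the ground model.

**Step 3: a generic for $j(\mathbb A)$.** Let $T$ be the $V_1$-generic filter that $G$ adds for $\mathbb T_\kappa$. If $s\le t$ in $\mathbb T_\kappa$, then $j(s)(\kappa)\supseteq j(t)(\kappa)$. So
$$\{j(s)(\kappa):s\in T\}$$
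generates a filter on $j(\mathbb A)$.

Let $D=j(u)(a)\in M_1$ be dense open in $j(\mathbb A)$. We may assume that every $u(x)$ is dense open in $\mathbb A$. Since $\mathbb A$ is ${<}\kappa$-closed, each set
$$D_\alpha=\bigcap\{u(x):x\in V_{h(\alpha)}\}$$
is dense. By genericity, some $s\in T$ has $s(\alpha)\in D_\alpha$ for all $\alpha<\kappa$. Since $a\in V_{j(h)(\kappa)}$, we get $j(s)(\kappa)\in D$.

Thus the filter is $M_1$-generic. Let $H:j(\chi)\to2$ be its union.

**Step 4: modifying $H$.** Define $g^*$ on $j[\chi]$ by $g^*(j(x))=g(x)$. By (3), $p^*=g^*\restriction j[X]$ belongs to $M_1$. Its domain $j[X]$ is the $\kappa$-th term of $j(\langle X_\alpha:\alpha<\kappa\rangle)$. So $q^*=j(q)(\kappa,p^*)$ is defined, and by (1),
$$q^*\Vdash j(\dot f)(\kappa)<j(h_0)(\kappa)<\delta. \tag{4}$$
We have $q^*\supseteq p^*$, $\operatorname{dom}q^*\subseteq j(X)$ and $j(X)\cap j[\chi]=j[X]$. Hence $q^*\cup g^*$ is a function. Let $H^*$ agree with $q^*\cup g^*$ on its domain and with $H$ elsewhere.

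We check that $H^*$ is $M_1$-generic. Let $D=j(u)(a)$ be a maximal antichain of $j(\mathbb A)$, where each $u(x)$ is a maximal antichain of $\mathbb A$. In $V_1$, choose $Y\subseteq\chi$ of size $\kappa$ that contains $X$ and the domains of all members of all the $u(x)$. Every member of $D$ has domain contained in $j(Y)$.

By (3), $r=q^*\cup(g^*\restriction j[Y])$ is a condition of $j(\mathbb A)$. Let $H'$ be $H$ overwritten by $r$. Then $H'$ is $M_1$-generic, because it arises from $H$ by flipping the values on a set that belongs to $M_1$. So $H'$ extends a member of $D$. Since $j(Y)\cap j[\chi]=j[Y]$, the functions $H'$ and $H^*$ agree on $j(Y)$. So $H^*$ extends the same member of $D$.

For $p\in\mathbb A$ with $p\subseteq g$, we have $j(p)=j[p]\subseteq g^*\subseteq H^*$. Hence in $W$ the embedding lifts to $j:V_1[g]\to M_1[H^*]$. By (4), $j(f)(\kappa)<\delta$.

Finally, $H(\kappa^+)^W=H(\kappa^+)^{V_1[g]}$. By (2) and the agreement of $j(A\cap V_\kappa)$ with $A$ on $V_\delta$, the restriction of $j$ to this set is an $(A,f)$-witness in $W$. ∎

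## 6. Proof of Theorem A and the corollaries

**Proof of (2)⇒(1).** Let $W$ be such an extension and let $\kappa\in K$. Since $\kappa$ is inaccessible in $W$, it is closed under $F$. In $W$ the function $F$ is the continuum function, so $S_F=K$ there. By Lemma 3.2, applied in $W$, the cardinal $\kappa$ is $(F,K\setminus\{\kappa\})$-Shelah in $W$. By Lemma 2.3 the same holds in $V$.

**Proof of (1)⇒(2).** In $V$ put
$$B=S_{(F,K)}\setminus K.$$
This is a class of measurable cardinals. Let $W$ be an extension by $\mathbb P(F,B)$. By §4, it remains only to identify the Shelah cardinals of $W$.

*Every $\kappa\in K$ is Shelah in $W$.* Work in $V$, and let $A=(F,K\setminus\{\kappa\})$. By hypothesis and Lemma 3.2, $\kappa$ is $(F,\,K\setminus\{\kappa\},\,S_A\setminus\{\kappa\})$-Shelah. So it is $(F,B')$-Shelah, where
$$B'=(S_A\setminus\{\kappa\})\setminus(K\setminus\{\kappa\})=S_A\setminus K.$$
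We compare $B'$ with $B$.

- Above $\kappa$, the classes $S_A$ and $S_{(F,K)}$ agree, since the predicates differ at a single point below the cardinal in question.
- Neither $B$ nor $B'$ contains $\kappa$.
- We have $S_A^\kappa=S_{(F,K)}^\kappa$, since the predicates agree on $V_\kappa$. By Lemma 3.1, $S_A\cap\kappa$ and $S_{(F,K)}\cap\kappa$ therefore differ by a finite set.

So $B$ and $B'$ differ by a finite subset of $\kappa$, and $\kappa$ is $(F,B)$-Shelah. By Theorem 5.1 it is Shelah in $W$.

*No other cardinal is Shelah in $W$.* Compute $S$ and $\theta$ in $W$. Suppose $S\ne K$, and choose $\lambda\in S\setminus K$ with $\theta(\lambda)$ least.

By Lemma 3.1, $\theta(\mu)<\theta(\lambda)$ holds for every $\mu\in S\cap(\lambda,\theta(\lambda))$ and for all but finitely many $\mu\in S\cap\lambda$. All these $\mu$ belong to $K$, by the choice of $\lambda$. Hence, below $\theta(\lambda)$, the classes $K$ and $S\setminus\{\lambda\}$ differ only by a finite subset of $\lambda$.

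The witnesses given by Lemma 3.2 have length below $\theta(\lambda)$, so they show that $\lambda$ is $K$-Shelah in $W$. They are also witnesses for the continuum function $F$. The cardinal $\lambda$ is an inaccessible member of $C$, so $W$ is mild below $\lambda$. By Lemma 2.3, $\lambda$ is $(F,K)$-Shelah in $V$. Thus $\lambda\in B$, and by Lemma 4.2 it is not weakly compact in $W$. This is a contradiction. ∎

**Proof of Corollary B.** For (1)⇒(3), apply Theorem A with $K=\{\kappa\}$. The implication (3)⇒(2) is trivial. Under (2), $\kappa$ is closed under $F$ and is $F$-Shelah in the extension, so Lemma 2.3 gives (1). The last assertion is Theorem 5.1 for $\mathbb P(F,\emptyset)$. ∎

**Proof of Corollary C.** First force GCH, preserving the Shelah cardinal $\kappa$ by [6, Theorem 3.2]. Now $F(\gamma)=\gamma^+$ is the continuum function, so $\kappa$ is $F$-Shelah. Apply Corollary B. ∎

**Recovering Golshani's theorem.** Suppose $F$ is locally definable via $\psi,\varphi$, and $\kappa$ is Shelah with $H(\kappa)\models\psi$. Then $\kappa$ is closed under $F$. Let $e$ be a witness of length $\beta$ for a correct $h$. By $(*)$, $H(\beta)=V_\beta\models\psi$ and $V_\beta\prec e(V_\kappa)$. The formula $\varphi$ defines $F\cap V_\beta$ over $V_\beta$ and defines $e(F\cap V_\kappa)$ over $e(V_\kappa)$. So these functions agree on $V_\beta$. Thus $\kappa$ is $F$-Shelah, and Corollary B applies.

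## 7. Proof of Theorem D

**(a)** Let $F_0$ be defined over $V_\kappa$ by a $\Sigma_2$ formula with parameters. Whenever $V_\kappa\prec V_\beta$, the same formula defines an Easton function $F_\beta$ on $\beta$. These functions cohere, because $\Sigma_2$ formulas are upward absolute between such ranks. Let $F$ be their union, extended by $F(\gamma)=\gamma^+$ on any remaining regular cardinals. Then $F$ is an Easton function extending $F_0$.

If $e$ is a witness of length $\beta$ for a correct $h$, then $(*)$ gives $e(F_0)\cap V_\beta=F_\beta=F\cap V_\beta$. So $\kappa$ is $F$-Shelah, and Corollary B applies.

**(b)** Let $Z=\{\zeta<\kappa:V_\zeta\prec_{\Sigma_2}V_\kappa\}$. This is a club of $\beth$-fixed points, and it is $\Pi_2$-definable over $V_\kappa$. Put
$$F_0(\gamma)=\begin{cases}\gamma^{++}&\text{if }\gamma=\zeta^+\text{ for some }\zeta\in Z,\\ \gamma^+&\text{otherwise.}\end{cases}$$
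This is an Easton function on $\kappa$, and it is $\Delta_3$ over $V_\kappa$. Suppose that $W$ shows it to be attainable. We prove that in $V$ the Shelah cardinals are stationary in $\kappa$.

Let $z(\alpha)$ be the least member of $Z$ above $\alpha$. Given $f\in\Phi_\kappa^V$, choose in $V$ a correct $h$ that strictly dominates $f$ and $z$. In $W$, take a Shelah embedding $j:W\to\bar M$ for $h$. Put $\beta=j(h)(\kappa)$ and $\mu=j(z)(\kappa)<\beta$.

By elementarity, $\bar M$ believes that $\mu^+$ is the least regular cardinal above $\kappa^+$ at which GCH fails. This is true in $W$, because $(V_\beta)^W\subseteq\bar M$ and $\beta$ is a limit cardinal. *So $\mu$ does not depend on $f$, $h$ or $j$.*

By the proof of Lemma 2.3, $e=j\restriction H(\kappa^+)^V$ is an $h$-witness in $V$. From now on work in $V$. We have $V_\mu\prec_{\Sigma_2}e(V_\kappa)$ and $V_\beta\prec e(V_\kappa)$, so $V_\mu\prec_{\Sigma_2}V_\beta$. Since $e(f)(\kappa)<\beta$, there is an $f$-witness in $V_\beta$. The existence of an $f$-witness is a $\Sigma_2$ statement about $f$, so there is one in $V_\mu$.

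As $f$ was arbitrary, $\theta(\kappa)\le\mu$. For any $e$ and $\beta$ as above, $(*)$ now gives $\kappa\in S^\beta\subseteq e(S^\kappa)$. So $S^\kappa$ belongs to the normal measure derived from $e$ and is stationary.

**(c)** Let $j:V\to M$ have critical point $\kappa$ and $V_{j(\kappa)}\subseteq M$. Given $F_0$, let $F$ be $j(F_0)$ below $j(\kappa)$, and let $F(\gamma)=\gamma^+$ for regular $\gamma\ge j(\kappa)$. Then $F$ is an Easton function extending $F_0$, and $j\restriction H(\kappa^+)$ is an $(F,f)$-witness for every $f\in\Phi_\kappa$. Apply Corollary B. ∎

## 8. Mildness cannot be omitted

Recall that $S$ is the class of Shelah cardinals. The next result assumes that $\kappa$ is $S$-Shelah. This holds in $V_{j(\kappa)}$ whenever $j$ is a superstrongness embedding with critical point $\kappa$, by Lemma 2.1 and the equality $j(S^\kappa)=S^{j(\kappa)}$.

**Proposition 8.1.** *Assume GCH and let $\kappa$ be $S$-Shelah. There are an Easton function $F$, under which $\kappa$ is closed, and a generic extension $V'\models\mathrm{GCH}$ such that:*

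- *in $V'$, the cardinal $\kappa$ is Shelah but not $F$-Shelah;*
- *some cofinality-preserving class-generic extension of $V'$ realizes $F$ and keeps $\kappa$ Shelah.*

*Proof.* In $V$, let $F(\gamma)=\gamma^{++}$ for $\gamma\in S$, and $F(\gamma)=\gamma^+$ for other regular $\gamma$. Then $\kappa$ is $F$-Shelah. Let $F_1(\gamma)=\gamma^+$, and let $G$ be generic for $\mathbb P=\mathbb P(F_1,\emptyset)$.

The ordinal $\theta=\theta(\kappa)=\theta_{F_1}(\kappa)$ is a limit of $\beth$-fixed points, so it is a limit cardinal closed under $F_1$. Put $V'=V[G_\theta]$. By Lemma 4.1, both $V'$ and $V[G]$ satisfy GCH and have the cofinalities of $V$.

By Theorem 5.1, $\kappa$ is Shelah in $V'$ and $F$-Shelah in $V[G]$. Applying Corollary B over $V[G]$ gives the required extension of $V'$.

Suppose that $\kappa$ were $F$-Shelah in $V'$. Take $h$ correct in $V$, and an embedding $j:V'\to\bar M$ for $(F,h)$ with ${}^\kappa\bar M\subseteq\bar M$. Let $\beta=j(h)(\kappa)$. As in Lemma 2.3, $j$ restricts to an $(F,h)$-witness $e$ in $V$.

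Since $F(\kappa)=\kappa^{++}$, we have $\kappa\in e(S\cap\kappa)$. By Lemma 3.1 and $(*)$, $\kappa\in S^\beta$. Since $V_\beta\models\mathrm{ZFC}$, it follows that $\theta<\beta$.

Hence $\mathbb P_{\theta+1}\in V_\beta$ is an initial segment of $j(\mathbb P_\kappa)$, and all its dense subsets in $V$ belong to $M=\bigcup j[V]$. The filter $j(G_\kappa)\in V'$ is $M$-generic, so it induces a $V$-generic filter on $\mathbb P_{\theta+1}$.

But $\mathbb P_{\theta+1}$ has an antichain of size $\theta^{++}$ below every condition, so no $\theta^{++}$-c.c. forcing adds a $V$-generic filter on it. This contradicts $|\mathbb P_\theta|\le\theta^+$. ∎
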